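\documentclass[pra,twocolumn]{revtex4}
\usepackage{bm,amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}
\title{Exact cavity QED phase gates near the minimum interaction time\\ by means of atomic readout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $V$-type atom coupled with strength $g$ to the two circular polarizations of a cavity mode is used to perform an exact, deterministic phase gate between the two field qubits. The atom has one auxiliary level, driven by a classical field, and is measured after the interaction. Both outcomes give the gate, up to known single-qubit signs. A time-independent Hamiltonian then suffices, with interaction time $T$ given by $gT=\pi\sqrt{3/2}$, whereas no constant couplings and detunings give an exact gate for the bare atom. Delaying the drive gives an exact gate with $gT<3.5$. This is ten times faster than the original approximate proposal, and faster than the time-optimal unitary gate, which has $gT=3.806$. We also prove that every exact gate needs $gT>3.484$, for any number of auxiliary levels and any measurement, provided the controls conserve the excitation number and treat both polarizations alike. The minimum time is thus fixed to within $0.5\%$. Microwave and optical implementations are considered.
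\end{abstract}

\maketitle

\section{Introduction}

Cavity quantum electrodynamics (cQED) supplies nonlinearities that act on single photons \cite{reviews}. It has been used to observe conditional phase shifts \cite{Turchette}, to operate a gate between an atom and a microwave photon \cite{Rausch}, and to operate a gate between two optical photons \cite{Duan,Hacker}. Since photons and atoms both decay, a central figure for such gates is the interaction time $T$ in units of the inverse coupling $1/g$.

Following a two-mode scheme with a cascade atom \cite{Zubairy}, Garc\'{i}a-Maraver {\it et al.} \cite{GM} proposed a quantum phase gate (QPG) that needs only one longitudinal mode. The qubits are the zero- and one-photon states of its two circular polarizations, and a $V$-type atom couples to both. The scheme has two limitations. (i) It is approximate, because the one- and two-photon Rabi cycles do not close together with the right phases. (ii) It is slow: the shortest gate tabulated there has $gT=37.7$. Hassan and Gea-Banacloche \cite{Hassan} later mapped the trade-off between the two, finding average fidelities of $0.9714$ at $gT=6.473$ and $0.9992$ at $gT\simeq37.7$.

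Time-dependent detunings improve on this \cite{Krastanov}. The best results come from the Rydberg blockade, whose equations are those of the $V$-type atom with laser Rabi frequency $2g$. There, Levine {\it et al.} \cite{Levine} found an exact two-pulse gate with $gT=4.29$. Jandura and Pupillo \cite{JP} determined numerically that the time-optimal pulse has $gT=3.806$, and found no gain from addressing the two qubits separately (see also \cite{Fromonteil}). To our knowledge this is the shortest exact gate known for these couplings.

All these intracavity gates leave the atom disentangled from the field. In this paper we drop that requirement. We add one auxiliary level, let it become entangled with the field, and measure it. Measurement followed by a correction is a familiar tool \cite{Hacker,Anders,lost}, and postselection on an atom has been proposed for nonlinear sign gates \cite{Azuma}. What we show is that a readout without postselection shortens the exact gate, and we determine almost exactly by how much. Table~\ref{tab:compare} collects the results.

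In Sec.~II we present the model, construct two exact gates and derive the lower bound. Section~III deals with implementations and errors, Sec.~IV with the entanglement of the field, and Sec.~V contains the conclusions.

\begin{table}[htb]
\begin{tabular}{|l|l|c|c|c|}
\hline
Scheme & Controls & Readout & Exact & $gT$\\ \hline\hline
Ref.~\cite{GM} & constant & no & no & 37.7\\
Ref.~\cite{Hassan} & constant & no & no & 6.473\\
Ref.~\cite{Levine} & two pulses & no & yes & 4.29\\
Ref.~\cite{JP} & shaped pulse & no & yes & 3.806\\ \hline
Sec.~II\,B & constant & yes & yes & 3.848\\
Sec.~II\,C & delayed drive & yes & yes & 3.498\\
Sec.~II\,D & any of Eq.~(\ref{general}) & yes & yes & $>3.484$\\ \hline
\end{tabular}
\caption{Interaction times of QPGs with couplings $g$ and $\sqrt2g$ in the one- and two-photon sectors. The last row is a lower bound.}
\label{tab:compare}
\end{table}

\section{Model}

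The atom has a ground state $\ket c$ and two excited states $\ket a$ and $\ket b$, which are reached by absorbing a $\sigma_+$ or a $\sigma_-$ cavity photon. A fourth state $\ket s$ does not couple to the cavity, but is coupled to $\ket c$ by a classical field of real amplitude $\Omega(t)$. On resonance and in the rotating wave approximation ($\hbar=1$),
\begin{equation}
H=ig\big(\ket a\bra c\,\hat a_+ +\ket b\bra c\,\hat a_-\big)+i\Omega\ket s\bra c+{\rm H.c.}
\label{H}
\end{equation}
The factors $i$ are a choice of phases for the atomic states. As in Ref.~\cite{GM}, the coupling acts only for $0<t<T$. Losses are postponed to Sec.~III.

\subsection{The basic idea}

Let the field contain $j$ photons $\sigma_+$ and $k$ photons $\sigma_-$, with $N=j+k$. The evolution stays in the span of $\ket{c,j,k}$, $\ket{s,j,k}$ and the bright state
\[
\big(\sqrt j\,\ket{a,j-1,k}+\sqrt k\,\ket{b,j,k-1}\big)/\sqrt N,
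\]
which is absent for $N=0$. Their amplitudes $C$, $S$ and $E$ obey
\begin{equation}
\dot C=-\Omega S-g\sqrt N E,\quad \dot S=\Omega C,\quad \dot E=g\sqrt N C.
\label{eom}
\end{equation}
For constant $\Omega$ this is a rotation of the real vector $(C,S,E)$. With $\omega=\sqrt{\Omega^2+Ng^2}$, $p=\Omega/\omega$, $\xi=g\sqrt N/\omega$ and $\theta=\omega t$, its matrix is
\begin{equation}
M=\begin{pmatrix}
\cos\theta&-p\sin\theta&-\xi\sin\theta\\
p\sin\theta&\xi^2+p^2\cos\theta&p\xi(\cos\theta-1)\\
\xi\sin\theta&p\xi(\cos\theta-1)&p^2+\xi^2\cos\theta
\end{pmatrix}.
\label{M}
\end{equation}

In the basis $\ket{0,0},\ket{1,0},\ket{0,1},\ket{1,1}$, the two QPGs of Ref.~\cite{GM} are
\begin{equation}
\widehat U_1={\rm diag}(1,1,1,-1),\quad \widehat U_2={\rm diag}(1,-1,-1,-1).
\end{equation}
They differ by $Z\otimes Z=(-1)^N$, which is a $\pi$ phase shift of the mode.

We prepare the atom in $\cos\gamma\ket c+\sin\gamma\ket s$. Suppose that $E(T)=0$ for $N=1,2$, so that no photon is left absorbed. The atom then ends in a real unit vector $u_N$ of the $c$--$s$ plane. Suppose also that
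\begin{equation}
u_2=-u_0 .
\label{flip}
\end{equation}
Nothing is required of the angle $\phi\in[0,\pi]$ between $u_0$ and $u_1$. The vectors $u_0+u_1$ and $u_0-u_1$ are orthogonal, and we call their directions $\ket{m_1}$ and $\ket{m_2}$. The overlaps of $(u_0,u_1,u_2)$ with $\ket{m_1}$ are $(1,1,-1)\cos(\phi/2)$, and those with $\ket{m_2}$ are $(1,-1,-1)\sin(\phi/2)$. Any two-qubit input $\ket\psi$ therefore evolves into
\begin{equation}
\cos\frac\phi2\,\ket{m_1}\,\widehat U_1\ket\psi+\sin\frac\phi2\,\ket{m_2}\,\widehat U_2\ket\psi .
\label{out}
\end{equation}
A measurement of the atom in this basis applies exactly $\widehat U_1$ or exactly $\widehat U_2$, and tells us which. A phase shift after the second outcome makes the result $\widehat U_1$ in every run.

\subsection{Conditions with constant parameters}

Let us first show that the bare atom, starting in $\ket c$, cannot give an exact gate, even up to single-qubit phases. This is known for equal couplings and detunings \cite{Hassan,Han}, and for unequal couplings on resonance \cite{Sola}. Here we allow arbitrary constant couplings $g_\pm\neq0$ and detunings $\Delta_\pm$, and measure them in units of $2\pi/T$.

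The one-photon sectors have eigenvalues $(\Delta_+\pm n_+)/2$ and $(\Delta_-\pm n_-)/2$, where $n_\pm^2=\Delta_\pm^2+4g_\pm^2$. The atom returns to $\ket c$ only if $n_\pm$ are integers. Put $\sigma=\Delta_++\Delta_-$ and $d=\Delta_+-\Delta_-$. A conditional phase of $\pi$ requires that each eigenvalue $e$ whose eigenvector overlaps $\ket{c,1,1}$ satisfies
\begin{equation}
e\equiv(\sigma+n_++n_-+1)/2 \pmod 1 .
\label{cong}
\end{equation}

If $d=0$, these eigenvalues are $(\Delta\pm n)/2$, with $\Delta=\Delta_\pm$ and $n^2+\Delta^2=n_+^2+n_-^2$. By Eq.~(\ref{cong}), $n$ is an integer and $n-\Delta-n_+-n_-$ is an odd integer. Then $\Delta$ is an integer, and the quadratic relation makes the same combination even, a contradiction.

If $d\ne0$, there is no dark state and all three eigenvalues $e_i$ obey Eq.~(\ref{cong}). Hence $2e_i\equiv\sigma$, while the trace gives $3e_i\equiv\sigma$ (mod 1). So the $e_i$ and $\sigma$ are integers, and $\sigma+n_++n_-$ is odd. With $Q=\sum_ie_i^2$, the trace of the squared Hamiltonian and the determinant give
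\begin{eqnarray}
4Q&=&\sigma^2+d^2+2(n_+^2+n_-^2),\\
8e_1e_2e_3&=&\sigma(\sigma^2-2Q)+d\,(n_+^2-n_-^2).
\end{eqnarray}
The first equation shows that $d^2$ is an integer congruent to $2$ or $3$ modulo $4$, so $d$ is irrational. The second then forces $n_+^2=n_-^2$. This makes $\sigma$ odd, and the second equation equates an even and an odd number. No exact gate exists.

The auxiliary level and the readout remove this obstruction. Take
\begin{equation}
\Omega=\sqrt{2/3}\;g,\qquad gT=\pi\sqrt{3/2}\simeq3.848 .
\label{static}
\end{equation}
For $N=0$ the rotation angle is $\pi$, so $u_0=-(\cos\gamma,\sin\gamma)$. For $N=2$ it is $2\pi$, so $E(T)=0$ and $u_2=(\cos\gamma,\sin\gamma)$. Thus Eq.~(\ref{flip}) holds for every $\gamma$. As in Ref.~\cite{Levine}, closing the two-photon cycle automatically leaves a free parameter for the one-photon sector.

For $N=1$ we have $\theta=\pi\sqrt{5/2}$ and $p=\sqrt{2/5}$. By Eq.~(\ref{M}), $E(T)=0$ when $p\tan\gamma=\cot(\theta/2)$, that is,
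\begin{equation}
\tan\gamma=\sqrt{5/2}\,\cot\big(\pi\sqrt{5/8}\big)\simeq-2.046 .
\end{equation}
The same equation gives $u_1=(-\cos\gamma,\sin\gamma)$. The final state is
\begin{equation}
-\cos\gamma\,\ket c\,\widehat U_1\ket\psi-\sin\gamma\,\ket s\,\widehat U_2\ket\psi .
\end{equation}
The gate is exact, the Hamiltonian is constant, and the readout is a detection of the bare levels $\ket c$ and $\ket s$.

\subsection{A shorter gate with a delayed drive}

Now let $\Omega=0$ for a time $t_1$, and then $\Omega=g$ for a time $\tau/g$, so that $gT=gt_1+\tau$. For a given $\tau$ we shall fix $\gamma$ and $t_1$ from the two-photon sector, and then choose $\tau$ to close the one-photon sector.

In the vacuum sector, $u_0=(\cos\beta,\sin\beta)$ with $\beta=\gamma+\tau$. After the first stage, the two-photon vector is
\begin{equation}
\big(\cos\gamma\cos\sqrt2gt_1,\ \sin\gamma,\ \cos\gamma\sin\sqrt2gt_1\big).
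\label{mid}
\end{equation}
It must be carried into $-(\cos\beta,\sin\beta,0)$ by $M$, with $p=1/\sqrt3$ and $\theta=\sqrt3\tau$. Applying $M^{T}$ to this target, we find that the vector (\ref{mid}) must have the components
\begin{eqnarray}
C_*&=&-\cos\theta\cos\beta-\tfrac1{\sqrt3}\sin\theta\sin\beta,\nonumber\\
S_*&=&\tfrac1{\sqrt3}\sin\theta\cos\beta-\tfrac13(2+\cos\theta)\sin\beta,\label{star}\\
E_*&=&\sqrt{\tfrac23}\sin\theta\cos\beta+\tfrac{\sqrt2}3(1-\cos\theta)\sin\beta.\nonumber
\end{eqnarray}
The condition $S_*=\sin(\beta-\tau)$ is linear in $\cos\beta$ and $\sin\beta$. It holds if $\beta$ is the polar angle of the point $(\nu,\mu)$, where
\begin{equation}
\nu=\cos\tau+\frac{2+\cos\sqrt3\tau}{3},\quad
\mu=\sin\tau+\frac{\sin\sqrt3\tau}{\sqrt3}.
\label{munu}
\end{equation}
This fixes $\gamma=\beta-\tau$. Normalization now gives $C_*^2+E_*^2=\cos^2\gamma$. When $\cos\gamma>0$, the other two components are matched by taking $\sqrt2gt_1$ to be the polar angle of $(C_*,E_*)$. With these choices the two-photon sector returns exactly and Eq.~(\ref{flip}) holds.

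There remains the final amplitude $E(T)$ for $N=1$. From Eq.~(\ref{M}), with $p=\xi=1/\sqrt2$, it equals
\begin{eqnarray}
f(\tau)&=&\cos\gamma\left[\frac{\sin\sqrt2\tau}{\sqrt2}\cos gt_1+\frac{1+\cos\sqrt2\tau}2\sin gt_1\right]\nonumber\\
&&-\frac{1-\cos\sqrt2\tau}2\sin\gamma .
\label{f}
\end{eqnarray}
Table~\ref{tab:root} lists these elementary functions at two values of $\tau$, between which $f$ changes sign.

\begin{table}[htb]
\begin{tabular}{|c|c|c|}
\hline
$\tau$ & $2.3404$ & $2.3406$\\ \hline\hline
$\nu$ & $-0.23321$ & $-0.23327$\\
$\mu$ & $0.26162$ & $0.26136$\\
$\gamma$ & $-0.04156$ & $-0.04115$\\
$gt_1$ & $1.15780$ & $1.15794$\\
$gT$ & $3.49820$ & $3.49854$\\
$f$ & $+2.3\times10^{-4}$ & $-2.2\times10^{-4}$\\ \hline
\end{tabular}
\caption{Values of Eqs.~(\ref{star})--(\ref{f}) on either side of the exact gate.}
\label{tab:root}
\end{table}

We must still control the interval between them. From Eq.~(\ref{munu}), $|d\mu/d\tau|\le2$ and $|d\nu/d\tau|<1.6$. Hence $\sqrt{\mu^2+\nu^2}>0.34$, $|d\beta/d\tau|<7.7$ and $|\gamma|<0.05$ throughout. The unit vector (\ref{star}) moves at a rate below $7.7+\sqrt3<9.5$, so $E_*$, which is about $0.997$ at the ends, stays positive. It follows that $t_1$ and $f$ are continuous, and that
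\[
\left|\frac{d(gT)}{d\tau}\right|<1+\frac{9.5}{\sqrt2\cos\gamma}<8 .
\]
By the intermediate value theorem $f$ has a zero in the interval, and there the gate is exact. This zero lies within $10^{-4}$ of an end point, so
\begin{equation}
gT<3.49854+0.0008<3.5 .
\label{upper}
\end{equation}
Interpolation gives $\tau\simeq2.3405$, $\gamma\simeq-0.0413$ and $gT\simeq3.4984$. The outcomes $\widehat U_1$ and $\widehat U_2$ have probabilities close to $0.24$ and $0.76$.

\subsection{Lower bound on the interaction time}

One might hope to gain much more from additional levels, shaped pulses or better measurements. We now exclude this. Let the atomic space be $L\oplus X_+\oplus X_-$, where $L$ is a lower manifold and $X_\pm$ are two copies of an excited manifold $X$. Their finite dimensions are arbitrary. We allow
\begin{equation}
H=h_L(t)+\sum_{\pm}\Big[h_X^{\pm}(t)+V^\pm(t)\,\hat a_\pm+V^\pm(t)^\dagger\hat a_\pm^\dagger\Big].
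\label{general}
\end{equation}
Here $h_L$ acts on $L$, the $h_X^\pm$ are copies of one Hamiltonian $h_X$ on $X$, and the $V^\pm$ are copies of one map $V:L\to X$ with $\|V\|\le g$. The controls are piecewise continuous, and $h_L$ and $h_X$ may be arbitrarily strong. The atom starts in $L$ and is measured at time $T$. We call the gate exact if every outcome applies $\widehat U_1$ up to single-qubit unitaries, which may depend on the outcome. This class contains all the schemes of Table~\ref{tab:compare}.

Passing to bright states as before, the components $u\in L$ and $v\in X$ of the $N$-photon sector obey
\begin{equation}
i\dot u=h_Lu+xV^\dagger v,\qquad i\dot v=h_Xv+xVu,
\label{uv}
\end{equation}
with $x=\sqrt N$ and $v(0)=0$. Let $u_N$ and $v_N$ be their final values.

We first translate exactness into conditions on these vectors. Any measurement can be refined to rank-one elements with $\sum_m\ket m\bra m=1$, and this does not spoil an exact gate. The operator that outcome $m$ applies to the qubits cannot raise the photon number, so it is triangular. It is also proportional to a unitary, so it is diagonal. Since this holds for all $m$, we have $v_1=v_2=0$. The diagonal entries $z_N=\ip{m}{u_N}$ have equal moduli, and a conditional phase of $\pi$ means $z_0z_2=-z_1^2$. Hence $z_0^*z_1+z_1^*z_2=0$. Summing over $m$ gives
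\begin{equation}
\|u_N\|=1,\qquad \ip{u_0}{u_1}+\ip{u_1}{u_2}=0 .
\label{crit}
\end{equation}

Next we treat $x$ as a variable, as is done in the design of composite pulses \cite{Low}. The solution of Eq.~(\ref{uv}) is entire in $x$, and $u$ is even in $x$. The final value of $u$ is therefore an entire function $u(y)$ of $y=x^2$, with $u(N)=u_N$. The norm of $(u,v)$ is conserved for real $x$, and otherwise grows at a relative rate of at most $g|{\rm Im}\,x|$. Thus
\begin{equation}
\|u(y)\|\le e^{gT|{\rm Im}\sqrt y|},
\label{growth}
\end{equation}
and in particular $\|u(y)\|\le1$ for $y\ge0$. The value $1$ is reached at $y=1$ and $y=2$, so
\begin{equation}
{\rm Re}\,\ip{u_j}{u'(j)}=0,\qquad j=1,2 .
\label{tangent}
\end{equation}

These properties are tied together by an interpolation formula, of the kind used to prove Bernstein's inequality \cite{Boas}. Put $\lambda=1.23$, $q=\sqrt{1+\lambda y}$ and
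\begin{equation}
\Phi(y)=\frac{\pi(\lambda y-3)\,q}{2(y-1)^2(y-2)^2\sin\pi q}.
\end{equation}
This function is meromorphic in $y$. It has a simple pole at $y=0$ with residue $W=3/(4\lambda)$. The pole at $q=2$ is cancelled. For $k\ge3$ there are simple poles at $y_k=(k^2-1)/\lambda$, with residues $(-1)^kW_k$, where
\begin{equation}
W_k=\frac{k^2(k^2-4)}{\lambda(y_k-1)^2(y_k-2)^2}>0 .
\end{equation}
At $y=j=1,2$ the principal parts are $A_j/(y-j)^2+B_j/(y-j)$. With $q_j=\sqrt{1+\lambda j}$,
\begin{eqnarray}
A_j&=&\frac{\pi(\lambda j-3)q_j}{2\sin\pi q_j},\\
\frac{B_j}{A_j}&=&\frac{\lambda}{\lambda j-3}+\frac{\lambda}{2q_j^2}-\frac{\pi\lambda\cot\pi q_j}{2q_j}-2(-1)^j.\quad
\end{eqnarray}
The values are $W=0.609756$ and
\begin{eqnarray*}
&A_1=4.152802,\qquad &B_1=6.452240,\\
&A_2=3.708336,\qquad &B_2=-7.011579 .
\end{eqnarray*}

Let $h$ be entire with $|h(y)|\le{\rm const}\,(1+|y|)e^{\pi|{\rm Im}\,q|}$. On the circles $|1+\lambda y|=(K+\frac12)^2$, with $K$ an integer, $|\sin\pi q|$ is at least a fixed multiple of $e^{\pi|{\rm Im}\,q|}$. There $\Phi h=O(|y|^{-3/2})$, so the contour integral tends to zero as $K\to\infty$. The residues therefore sum to zero:
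\begin{eqnarray}
\sum_{k\ge3}(-1)^kW_kh(y_k)&=&-Wh(0)\nonumber\\
&&\hspace{-1.2cm}-\sum_{j=1,2}\big[A_jh'(j)+B_jh(j)\big].
\label{identity}
\end{eqnarray}

Assume now that an exact gate has $gT\le\pi\sqrt\lambda$. Since $|{\rm Im}\sqrt{q^2-1}|\le|{\rm Im}\,q|+1$, Eq.~(\ref{growth}) allows us to use
\begin{equation}
h(y)=\alpha(2-y)\ip{u_1}{u(y)}+(y-1)\ip{u_2}{u(y)},
\end{equation}
where we choose $\alpha=0.72$. Write $G={\rm Re}\ip{u_1}{u_2}$ and $G'={\rm Re}\ip{u_0}{u_2}$. Equations (\ref{crit}) and (\ref{tangent}) give $h(1)=\alpha$, $h(2)=1$ and
\begin{eqnarray*}
{\rm Re}\,h(0)&=&-2\alpha G-G',\\
{\rm Re}\,h'(1)&=&G-\alpha,\qquad {\rm Re}\,h'(2)=1-\alpha G .
\end{eqnarray*}
Let $R$ be the real part of either side of Eq.~(\ref{identity}). From the right-hand side and $G'\ge-1$,
\begin{eqnarray}
R&\ge&-W-A_2-B_2-\alpha(B_1-A_1)\nonumber\\
&&+\big[\alpha(2W+A_2)-A_1\big]G\nonumber\\
&=&1.03789-0.60475\,G .
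\label{Rlow}
\end{eqnarray}

On the left-hand side, $|h(y_k)|\le\ell_k$, where $\ell_k$ is the norm of $(y_k-1)u_2-\alpha(y_k-2)u_1$:
\[
\ell_k^2=(y_k-1)^2-2\alpha G(y_k-1)(y_k-2)+\alpha^2(y_k-2)^2 .
\]
We use $\ell_k\le r_k/2+\ell_k^2/(2r_k)$, with $r_k=\rho(y_k-1)$ and $\rho=0.89$. This gives
\begin{equation}
R\le\frac{\rho\,\Sigma_0}2+\frac{\Sigma_0-2\alpha G\,\Sigma_1+\alpha^2\Sigma_2}{2\rho},
\label{Rup}
\end{equation}
where $\Sigma_n=\sum_{k\ge3}W_k(y_k-2)^n(y_k-1)^{1-n}$.

The sums follow from Eq.~(\ref{identity}) itself. Taking $h=r(y)\cos\pi q$, with $r$ linear, we obtain
\begin{eqnarray}
\sum_{k\ge3}W_kr(y_k)&=&Wr(0)-\frac{\pi^2\lambda}4\sum_{j=1,2}(3-\lambda j)\,r(j)\nonumber\\
&&\hspace{-1.2cm}-\sum_{j=1,2}\big[A_jr'(j)+B_jr(j)\big]\cos\pi q_j ,
\end{eqnarray}
with $\cos\pi q_1=-0.020989$ and $\cos\pi q_2=0.904971$. Hence $\Sigma_0=0.827899$ and $\Sigma_1=0.748068$. Also $(y-2)^2/(y-1)=y-3+1/(y-1)$ and $\sum_kW_k=\Sigma_0-\Sigma_1$, so
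\[
\Sigma_2\le2\Sigma_1-\Sigma_0+\frac{\Sigma_0-\Sigma_1}{y_3-1}<0.68275 .
\]
Equation (\ref{Rup}) becomes
\begin{equation}
R\le1.03237-0.60518\,G .
\label{Rup2}
\end{equation}

For every $|G|\le1$, the lower bound (\ref{Rlow}) exceeds the upper bound (\ref{Rup2}) by more than $0.005$, which is far larger than the rounding errors. This is a contradiction, so every exact gate has $gT>\pi\sqrt{1.23}=3.4841\ldots$ Together with Eq.~(\ref{upper}), the infimum $T_*$ of the interaction time over the class (\ref{general}) satisfies
\begin{equation}
3.484<gT_*<3.5 .
\label{main}
\end{equation}
The four-level gate of Sec.~II\,C is therefore within $0.5\%$ of the optimum.

\section{Physical implementations}

A short gate tolerates larger imperfections, as two elementary bounds show. A perturbation $\delta H$ turns the state by an angle of at most $\eta=\int\|\delta H\|dt$, where the norm is taken on the occupied sectors. For every input, the fidelity then satisfies $F\ge1-\eta^2$. Photon loss at rate $\kappa$, and decay of the atomic levels at rates up to $\Gamma$, give $\dot F\ge-(2\kappa+\Gamma)$ in the master equation. On their own they leave $F\ge1-(2\kappa+\Gamma)T$. An ideal readout and correction cannot lower the outcome-averaged fidelity, so both bounds apply to the complete gate.

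The price of the scheme is the readout. Confusing the two outcomes with probability $P$ leaves a $Z\otimes Z$ error with the same probability. The atom is prepared and measured with the cavity coupling off, and these steps are not counted in $T$. The correction can be tracked classically, but its value is needed before a later operation depends on it. The $8\%$ gain in time over Ref.~\cite{JP} is thus of practical use only with a very accurate readout. The gain over Ref.~\cite{GM} is a factor of more than ten.

\subsection{Microwave regime}

For a Rydberg atom crossing the cavity, $\ket s$ can be a further long-lived level addressed by a classical source. The Ramsey zones and state-selective detection of such experiments \cite{reviews} provide the preparation and the readout. The mode profile does no harm if $\Omega$ follows it, since $gT$ is then replaced by $\int g\,dt$. With the value $g/2\pi=50$~kHz of Ref.~\cite{GM}, the two gates last $12.2~\mu$s and $11.1~\mu$s, compared with $120~\mu$s.

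A velocity error rescales the transit time by $1+\epsilon$. If the drive is tied to the position of the atom, this gives $\eta=2\pi|\epsilon|$ for the constant drive and $\eta=(\sqrt2gt_1+\sqrt3\tau)|\epsilon|<5.7|\epsilon|$ for the delayed one. The corresponding quantity for the gate with $gT=37.7$ is about $53|\epsilon|$. The delayed-drive gate thus keeps $F>0.99$ for $|\epsilon|\le1.7\%$. A stray magnetic field that shifts $\ket a$ and $\ket b$ by $\pm\delta$ gives $\eta=|\delta|T$, so $F>0.99$ for $|\delta|\le0.028g$.

\subsection{Optical regime}

Reference~\cite{GM} suggested the $^1S_0$--$^3P_1$ line of $^{88}$Sr, with $\ket a$ and $\ket b$ the sublevels $m=\pm1$. The auxiliary state is already present there. The sublevel $m=0$ does not couple to the $\sigma_\pm$ modes, and it can be driven from the side by a laser polarized along the cavity axis. It must be read out, or shelved, well within its lifetime of about $20~\mu$s. For the coupling $g/2\pi=25$~MHz assumed in that work, the two gates take $24.5$~ns and $22.3$~ns, compared with $240$~ns.

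\section{Entangling the intracavity field}

The two outcomes in Eq.~(\ref{out}) differ by a local operation, so no correction is needed to generate entanglement. A product input $(a_0\ket0+a_1\ket1)(b_0\ket0+b_1\ket1)$ acquires concurrence $4|a_0a_1b_0b_1|$ in every run. Balanced superpositions become maximally entangled.

Equation (\ref{eom}) depends only on the total photon number, so our gates also reverse the sign of $\ket{2,0}$ and $\ket{0,2}$. On a single polarization they realize, exactly and without postselection, the nonlinear sign gate $(\ket0,\ket1,\ket2)\to(\ket0,\ket1,-\ket2)$ of Knill, Laflamme and Milburn \cite{KLM}. The conditions (\ref{crit}) are the same for this gate, with phase-shift corrections, so Eq.~(\ref{main}) also bounds its minimum time.

\section{Conclusions}

We have shown that one auxiliary level and a readout of the atom turn the approximate polarization QPG of Ref.~\cite{GM} into an exact and deterministic one. A constant drive gives the gate at $gT=\pi\sqrt{3/2}$, although no constant parameters do so for the bare atom. A delayed drive gives it at $gT<3.5$, below the time-optimal value $3.806$ for unitary gates. No scheme of the form (\ref{general}) reaches $gT=3.484$, whatever its level structure, pulses or measurement.

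We have bracketed $T_*$ rather than computed it. The lower bound concerns exact gates, and it does not cover controls that distinguish the two polarizations or drive the atom directly between $L$ and $X_\pm$. Whether such controls allow a faster gate remains open.

\begin{thebibliography}{99}
\bibitem{reviews} J.~M. Raimond, M. Brune, and S. Haroche, Rev. Mod. Phys. {\bf 73}, 565 (2001); A. Reiserer and G. Rempe, {\it ibid.} {\bf 87}, 1379 (2015).
\bibitem{Turchette} Q.~A. Turchette, C.~J. Hood, W. Lange, H. Mabuchi, and H.~J. Kimble, Phys. Rev. Lett. {\bf 75}, 4710 (1995).
\bibitem{Rausch} A. Rauschenbeutel {\it et al.}, Phys. Rev. Lett. {\bf 83}, 5166 (1999).
\bibitem{Duan} L.-M. Duan and H.~J. Kimble, Phys. Rev. Lett. {\bf 92}, 127902 (2004).
\bibitem{Hacker} B. Hacker, S. Welte, G. Rempe, and S. Ritter, Nature {\bf 536}, 193 (2016).
\bibitem{Zubairy} M.~S. Zubairy, M. Kim, and M.~O. Scully, Phys. Rev. A {\bf 68}, 033820 (2003).
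\bibitem{GM} R. Garc\'{i}a-Maraver, R. Corbal\'{a}n, K. Eckert, S. Rebi\'{c}, M. Artoni, and J. Mompart, arXiv:quant-ph/0407250.
\bibitem{Hassan} A. Hassan and J. Gea-Banacloche, arXiv:2306.01897.
\bibitem{Krastanov} S. Krastanov, K. Jacobs, G. Gilbert, D.~R. Englund, and M. Heuck, arXiv:2110.02960.
\bibitem{Levine} H. Levine {\it et al.}, Phys. Rev. Lett. {\bf 123}, 170503 (2019).
\bibitem{JP} S. Jandura and G. Pupillo, Quantum {\bf 6}, 712 (2022). Their duration is $7.612$ in units of the inverse Rabi frequency, which is $1/(2g)$ here.
\bibitem{Fromonteil} C. Fromonteil, R. Tricarico, F. Cesa, and H. Pichler, Phys. Rev. Research {\bf 6}, 033333 (2024).
\bibitem{Anders} J. Anders, D.~K.~L. Oi, E. Kashefi, D.~E. Browne, and E. Andersson, Phys. Rev. A {\bf 82}, 020301(R) (2010).
\bibitem{lost} M. Gregoratti and R.~F. Werner, J. Mod. Opt. {\bf 50}, 915 (2003); F. Buscemi, G. Chiribella, and G.~M. D'Ariano, Phys. Rev. Lett. {\bf 95}, 090501 (2005).
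\bibitem{Azuma} A. Gilchrist, G.~J. Milburn, W.~J. Munro, and K. Nemoto, arXiv:quant-ph/0305167; H. Azuma, arXiv:0808.3027.
\bibitem{Han} R. Han, H.~K. Ng, and B.-G. Englert, arXiv:1407.8051.
\bibitem{Sola} I.~R. Sola, S. Shin, and B.~Y. Chang, arXiv:2309.12432.
\bibitem{Low} G.~H. Low, T.~J. Yoder, and I.~L. Chuang, Phys. Rev. X {\bf 6}, 041067 (2016).
\bibitem{Boas} R.~P. Boas, {\it Entire Functions} (Academic Press, New York, 1954), Chap.~11.
\bibitem{KLM} E. Knill, R. Laflamme, and G.~J. Milburn, Nature {\bf 409}, 46 (2001).
\end{thebibliography}

\end{document}
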